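# Self-Calibrating Ranging Sensor Fusion for LISA: Measuring the On-Board Delays of All Interferometers with the Laser Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-delay interferometry (TDI) in LISA needs both the pseudoranges and the delays on board the spacecraft. Existing pipelines take the on-board delays from a calibration or from additional code-tracking loops, and TDI ranging (TDIR) fits only six delays. In this article, both beams of all 18 carrier beatnotes have independent unknown delays. We show that, to first order, these 36 unknowns and the six ranging offsets enter TDI through exactly 18 effective delays, and through exactly 7 in the baseline locking configuration. All of them can be measured in flight. We construct observables that subtract their effect for flexing arms and any optical bench layout, and we derive a linear estimator that attains the Cramér–Rao bound up to second-order terms. It yields the absolute arm lengths without calibration of any electronic delay. For equal arms, the natural laser noise gives about 30 cm in one day, and about 20 minutes of data reduce the residual laser noise to 1% of the readout noise power. One 1 kHz tone per laser gives 1.2 cm in one day for any arm lengths and locking configuration. We also show that six-parameter TDIR is biased by uncalibrated timestamping delays. All results are analytical.

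## I. Introduction

The Laser Interferometer Space Antenna (LISA) will observe millihertz gravitational waves with three spacecraft (SC) that exchange laser beams over 2.5 Gm. Its beatnotes are dominated by laser frequency noise, which time-delay interferometry (TDI) removes by combining delayed copies of them [1]. When each SC timestamps its data with its own spacecraft elapsed time (SCET), the required delays are the pseudoranges [2], corrected for propagation and processing on board.

Reinhardt *et al.* [3] obtain the pseudoranges by fusing pseudo-random noise ranging (PRNR), the clock sidebands, ground observations, and TDI ranging (TDIR) [4]. Their sub-millimeter accuracy presupposes that the on-board delays have been calibrated on ground. TDIR crosschecks six offsets, and delays in the reference and test-mass interferometers are left out.

Later work has followed two lines. The first includes more on-board delays. Known optical path lengths can be compensated by time shifts if the optical bench meets a matching condition [5]. Electronic delays can be monitored by tracking additional PRN codes [6–8], provided that code and carrier experience the same front-end delay. The second line improves TDIR through likelihood methods [9, 10] and laser modulation [11]. Its most complete form is the modulation-assisted TDIR of Bayle *et al.* [12], which includes laser locking but no on-board delays. The extension of TDIR to the delays of all interferometers is named as an open problem in [8]. We solve it here, and thereby remove the electronic calibration from the sensor fusion.

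In Sec. II we identify the combinations of delays that enter TDI and relate them to the pseudoranges. In Sec. III we construct an observable for each of them. Sec. IV presents the estimator. We derive its accuracy in Sec. V and conclude in Sec. VI.

## II. The TDI variables in the context of on-board delays

### A. Beatnote model

We use the labels of [3]. The index pair $ij$ denotes the optical assembly on SC $i$ that faces SC $j$, and $k$ is the third SC. The pairs 12, 23, 31 are left-handed. Let $p_{ij}(\tau)$ be the phase fluctuation of laser $ij$ in cycles, taken at the beam splitter that distributes it on its bench, and let $\nu_{ij}=\dot p_{ij}$. Out-of-band trends and the known digital filter delays are assumed to be removed.

We start from the pseudorange estimates of [3] after unwrapping, PRNR ambiguity resolution, and noise reduction, but without calibration. They equal $\hat R_{ij}=R_{ij}+O_{ij}$ with unknown offsets $O_{ij}$. We define $\mathbf D_{ij}f(\tau)=f(\tau-\hat R_{ij}(\tau))$. The laser content of the interspacecraft, reference, and test-mass interferometers is

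$$
\begin{aligned}
\mathrm{ISI}_{ij}&=\mathbf D_{ij}\,p_{ji}(\tau-a_{ij})-p_{ij}(\tau-b_{ij}),\\
\mathrm{RFI}_{ij}&=p_{ik}(\tau-r'_{ij})-p_{ij}(\tau-r_{ij}),\\
\mathrm{TMI}_{ij}&=p_{ik}(\tau-t'_{ij})-p_{ij}(\tau-t_{ij}).
\end{aligned}\tag{1}
$$

Each of these 36 delays is an optical path plus the electronic delay of the channel, which is common to its two beams. In addition, $a_{ij}$ contains $-O_{ij}$. We take the delays to be constant over the analyzed segment and bounded by $\delta$. Moving an on-board delay past $\mathbf D_{ij}$ changes it by $O(\delta\dot R)$, which we include in the error term of Eq. (14).

### B. Effective delays

Bench jitter and the right-handed lasers are removed with

$$
J_{ij}=\tfrac12(\mathrm{RFI}_{ij}-\mathrm{TMI}_{ij}),\qquad \Delta_1=\tfrac12(\mathrm{RFI}_{12}-\mathrm{RFI}_{13}),
\tag{2}
$$

and the cyclic permutations of $\Delta_1$. The usual intermediary variables [5] are

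$$
\eta_{ij}=\mathrm{ISI}_{ij}+J_{ij}+\mathbf D_{ij}J_{ji}+
\begin{cases}-\mathbf D_{ij}\Delta_j,& ij\text{ left-handed},\\ +\Delta_i,& ij\text{ right-handed}.\end{cases}
\tag{3}
$$

Sorting the laser terms by SC gives $\eta_{ij}=\mathbf D_{ij}u_{ji}-w_{ij}+N_{ij}$, where $N_{ij}$ collects everything else. On SC 1,

$$
\begin{aligned}
u_{12}&=p_{12}(\tau-a_{21})+J_{12},& u_{13}&=p_{13}(\tau-a_{31})+J_{13}-\Delta_1,\\
w_{12}&=p_{12}(\tau-b_{12})-J_{12},& w_{13}&=p_{13}(\tau-b_{13})-J_{13}-\Delta_1 .
\end{aligned}\tag{4}
$$

We call $(u_{12},w_{12},u_{13},w_{13})$ the four *ports* of SC 1 and label them by $s$, in this order. Without on-board delays they all equal $p_{12}$. With the abbreviations

$$
\alpha_{ij}=\tfrac12(r_{ij}-t_{ij}),\quad \alpha'_{ij}=\tfrac12(r'_{ij}-t'_{ij}),\quad \beta_{ij}=\tfrac12(r_{ij}+r'_{ik}),
$$

the expansion of Eq. (1) to first order reads

$$
J_{ij}=\alpha_{ij}\nu_{ij}-\alpha'_{ij}\nu_{ik},\qquad
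\Delta_1=p_{13}-p_{12}+\beta_{12}\nu_{12}-\beta_{13}\nu_{13}.
\tag{5}
$$

We insert this into Eq. (4) and set $P_1=p_{12}+\beta_{13}\nu_{13}$. Port $s$ then equals

$$
P_1-\theta^{12}_s\nu_{12}-\theta^{13}_s\nu_{13}+O(\delta^2\dot\nu),
\tag{6}
$$

where

$$
\begin{aligned}
\theta^{12}&=(a_{21}-\alpha_{12},\; b_{12}+\alpha_{12},\; \beta_{12}+\alpha'_{13},\; \beta_{12}-\alpha'_{13}),\\
\theta^{13}&=(\beta_{13}+\alpha'_{12},\; \beta_{13}-\alpha'_{12},\; a_{31}-\alpha_{13},\; b_{13}+\alpha_{13}).
\end{aligned}\tag{7}
$$

Each vector $\theta^\ell$ depends only on the six delays of laser $\ell$. It can take any value in $\mathbb R^4$: for $\ell=12$, set $r_{12}=t_{12}=0$ and vary $a_{21},b_{12},r'_{13},t'_{13}$.

Adding one constant to all components of $\theta^\ell$ merely redefines $P_1$. We fix this freedom by requiring the two $w$ components to sum to zero. Three numbers per laser remain, which we call the 18 *effective delays*. To first order,

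$$
\eta_{ij}=\mathbf D_{ij}P_j-P_i+N_{ij}
+\sum_{\ell\text{ on }i}\theta^\ell_{w_{ij}}\nu_\ell
-\mathbf D_{ij}\sum_{\ell\text{ on }j}\theta^\ell_{u_{ji}}\nu_\ell .
\tag{8}
$$

Hence, no other function of the 36 delays affects any TDI combination at this order. Sec. V A shows that none of the 18 is redundant. The six-parameter TDIR of [3, 12] varies only the $a_{ij}$, that is, one direction per laser.

### C. Pseudoranges from effective delays

Let $\Theta(s)$ be the sum of $\theta^\ell_s$ over the two lasers of the SC that hosts port $s$. We define

$$
\Lambda_{ij}=\Theta(u_{ji})-\Theta(w_{ij}).
\tag{9}
$$

Put $\gamma_{ij}=\alpha'_{ij}-\alpha_{ij}$, and let a bar denote the mean over the two assemblies of a SC. Eq. (7) gives $\Theta(u_{ij})=a_{ji}+\gamma_{ij}+\beta_{ik}$ and $\Theta(w_{ij})=b_{ij}-\gamma_{ij}+\beta_{ik}$. Our convention subtracts $\bar b_i-\bar\gamma_i+\bar\beta_i$ from both. Therefore,

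$$
\hat R_{ij}+\Lambda_{ij}-\Gamma_{ij}=R_{ij}+\bar b_i-\bar b_j,
\tag{10}
$$

where

$$
\begin{aligned}
\Gamma_{ij}={}&(a_{ij}-b_{ij}+O_{ij})+\gamma_{ij}+\gamma_{ji}+\bar\gamma_j-\bar\gamma_i\\
&+(\beta_{jk}-\bar\beta_j)-(\beta_{ik}-\bar\beta_i).
\end{aligned}\tag{11}
$$

The first bracket is a difference of optical paths. The other terms are built from

$$
2\gamma_{ij}=(r'_{ij}-r_{ij})-(t'_{ij}-t_{ij}),\qquad
4(\beta_{ik}-\bar\beta_i)=(r'_{ij}-r_{ij})-(r'_{ik}-r_{ik}).
$$

Every electronic delay cancels in these differences, and so does the reciprocal backlink fiber. Thus $\Gamma_{ij}$ depends only on the bench geometry, which is known by design [5].

The right-hand side of Eq. (10) is the pseudorange with each SCET epoch moved to the mean timestamp of the two ISIs. The shifts cancel on closed paths. In particular, the arm lengths $\tfrac12(R_{ij}+R_{ji})$ follow from the effective delays with no electronic calibration.

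The epoch shifts themselves cannot be measured. For static arms, add $g_i$ to all electronic delays on SC $i$, and add $g_j-g_i$ to $R_{ij}$ at fixed $\hat R_{ij}$. All six delays of each laser on SC $i$ then grow by $g_i$, which is undone by shifting that laser's phase in time. A similar freedom, one reference delay per SC, appears in [6].

## III. Delay observables

Eq. (8) contains the individual laser frequencies, which no interferometer measures. We now show that their TDI combinations are nevertheless measured. The construction adapts the telescoping idea used for clock noise in [13], and it holds for flexing arms.

Consider a combination $X=\sum Q_{ij}\eta_{ij}$ on SC 1, for example the second-generation Michelson variable

$$
\begin{aligned}
X_2={}&(1-\mathbf D_{121}-\mathbf D_{12131}+\mathbf D_{1312121})(\eta_{13}+\mathbf D_{13}\eta_{31})\\
-{}&(1-\mathbf D_{131}-\mathbf D_{13121}+\mathbf D_{1213131})(\eta_{12}+\mathbf D_{12}\eta_{21}).
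\end{aligned}
$$

Set $Q_s=Q_{ij}$ for the port $w_{ij}$ and $Q_s=-Q_{ji}\mathbf D_{ji}$ for the port $u_{ij}$. By Eq. (8), to first order,

$$
X=X^0+\sum_{\ell,s}\theta^\ell_s\,Q_s\nu_\ell,\qquad
X^0=\sum_{ij}Q_{ij}(\mathbf D_{ij}P_j-P_i+N_{ij}).
\tag{12}
$$

Here $X^0$ is the output of an instrument with perfect ranging and no on-board delays.

For a port on SC $i$, the operator $Q_s=\sum_\pi\epsilon_\pi\mathbf D_\pi$ is a signed sum over index chains $\pi$ from 1 to $i$. We require $\sum_\pi\epsilon_\pi=0$, which holds for all Michelson variables. For $\pi=(i_0\dots i_n)$ we define

$$
\eta_\pi=\eta_{i_0i_1}+\mathbf D_{i_0i_1}\eta_{i_1i_2}+\dots+\mathbf D_{i_0\dots i_{n-1}}\eta_{i_{n-1}i_n},
$$

with $\eta_\pi=0$ for the trivial chain. The leading terms telescope to $\mathbf D_\pi P_i-P_1$ without any commutation of operators. Now form

$$
h^\ell_s=\frac{d}{d\tau}\sum_\pi\epsilon_\pi\left(\eta_\pi+\chi_\ell\,\mathbf D_\pi\Delta_i\right),
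\tag{13}
$$

where $\chi_\ell=1$ for right-handed lasers and $0$ otherwise. The term $P_1$ drops out because the signs sum to zero. The sum therefore equals $Q_sp_\ell$, up to secondary noise and terms of first order in $\delta$, whose derivatives are $O(\dot N)$ and $O(\delta\dot\nu)$. Differentiating $\mathbf D_\pi p_\ell$ gives $\mathbf D_\pi\nu_\ell$ times a Doppler factor $1+O(\dot R)$. Combining this with Eq. (12), we obtain

$$
X-\sum_{\ell,s}\theta^\ell_s h^\ell_s
=X^0+O\!\left(\delta^2\|\dot\nu\|+\delta\|\dot R\|\|\nu\|+\delta\|\dot N\|\right).
\tag{14}
$$

The norms are suprema over the time span of $X$, $N$ includes the noise of the $\Delta_i$, and the constant depends only on the combination. Even for $\delta=1\,\mu\mathrm s$, each error term lies more than four orders of magnitude below the readout noise at frequencies up to 1 Hz.

The compensation by time shifts in [5] requires $\gamma_{ij}=0$, which is the design guideline stated there. Eq. (14) needs no condition on the bench. It also turns the measurement of the delays into a linear problem.

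## IV. Self-calibrating sensor fusion

We replace the calibration stage of [3] by a fit of the effective delays. The fit is followed by the subtraction (14) and the pseudorange correction (10). The sideband ambiguities need not be resolved, since any constant is absorbed in $O_{ij}$.

### A. Estimator

For the statistical analysis we take the pseudoranges to be static over a segment of length $T$, as in [12]. We collect the real and imaginary parts of the Fourier coefficients of the nine streams $\eta_{ij},\Delta_i$ in a vector $y$. Let $p$ contain the three $P_i$ and the three sums of $P_i$ and the laser content of $\Delta_i$. These agree with the six laser phases at zeroth order. Eq. (8) becomes

$$
y=Ap+v+n,\qquad v=C_\theta\,p+\rho,\qquad C_\theta=\sum_{m=1}^d\theta_mC_m .
\tag{15}
$$

The matrices $A$ and $C_m$ are known, $d$ is the number of fitted delays, and $\rho$ is the second-order remainder. We assume that the secondary noise $n$ is Gaussian with zero mean and known covariance, and independent of $p$. Nothing else is assumed about $p$. For locked lasers, the noise imprinted by the locks is counted in $n$.

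We keep only frequency bins in which $A$ has full column rank. Let the rows of $M$ span all laser-free combinations, so that $MA=0$, and normalize them so that $Mn$ has unit covariance. Take any $K_0$ with $K_0A=1$ and set

$$
K=K_0-\operatorname{Cov}(K_0n,Mn)\,M .
$$

Then $KA=1$, and $Kn$ is independent of $Mn$. We estimate the laser phases by $q=Ky$, build the matrix $H$ with columns $MC_mq$, and compute

$$
\hat\theta=(H^{\mathsf T}H)^{-1}H^{\mathsf T}My\equiv H^+My .
\tag{16}
$$

Up to secondary noise, the columns of $H$ are the whitened observables (13). Eliminating linear nuisance parameters in this way is standard [14]. No nonlinear search is involved.

### B. Error and efficiency

Since $q=p+K(v+n)$, Eq. (15) gives the identity

$$
My=H\theta+Mn+e,\qquad e=M\rho-MC_\theta K(v+n).
\tag{17}
$$

At fixed $p$, both $H$ and $e$ are functions of $Kn$, and thus independent of $Mn$. Conditionally on $p$ and $q$, the error is therefore exactly Gaussian for every segment length:

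$$
\hat\theta-\theta\sim\mathcal N\!\left(H^+e,\;(H^{\mathsf T}H)^{-1}\right).
\tag{18}
$$

The data thus supply their own error bars.

The bias is at most $\|e\|/\sigma_{\min}(H)$, where $\sigma_{\min}$ is the smallest singular value. Every term of $e$ is smaller than the fitted residual or the noise by a factor of order $\omega\delta\|K\|$, with $\omega=2\pi f$. Large offsets can be removed by adding a first estimate of $\Lambda_{ij}$ to $\hat R_{ij}$ and refitting, which leaves $\delta\approx40$ ns. Discarding the bins next to the TDI nulls, about 1% of the band, keeps $\|K\|\lesssim30$. The bound on the bias is then of order 1 cm for the natural laser noise, and below 1 mm for the tones of Sec. V C. We neglect the bias and the discarded bins below.

To obtain the Cramér–Rao bound, note that $(My,Ky)$ is an invertible transform of $y$ with independent noise in its two parts. The mean of $Ky$ is arbitrary because $p$ is unknown, so this part carries no information on $\theta$. At $\theta=0$ the Fisher matrix of the nine streams is therefore

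$$
F_{mm'}=(MC_mp)^{\mathsf T}(MC_{m'}p).
\tag{19}
$$

This is $H^{\mathsf T}H$ with $q$ replaced by $p$. The two differ by the relative noise in $q$, which is of order $10^{-6}\|K\|$. Hence, the estimator (16) is efficient up to the second-order terms above.

## V. Results

We use the noise levels of [3]. Above 0.1 Hz the ISI readout noise dominates. We take it to be white and independent between links, with $\sqrt{S_\phi}=5.97\,\mu\text{cycle}/\sqrt{\mathrm{Hz}}$. The laser frequency noise is white with $\sqrt{S_\nu}=30\,\mathrm{Hz}/\sqrt{\mathrm{Hz}}$. We fit from 0.12 to 0.96 Hz. This band has width $B=0.84$ Hz and covers seven periods of the response for the light time $L=8.34$ s.

In one bin, $\mathbf D_{ij}$ is a phase factor $z_{ij}$. Let $\Pi$ be the orthogonal projector in $\mathbb C^6$ that annihilates all vectors $(z_{ij}P_j-P_i)$, and let $e_{ij}$ be the unit vectors of the links. By Eq. (8), the ports of SC 1 couple along

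$$
(g_1,g_2,g_3,g_4)=(z_{21}e_{21},\,-e_{12},\,z_{31}e_{31},\,-e_{13}).
$$

The block of Eq. (19) that belongs to one laser is

$$
F^\ell=\kappa\,\bar G,\qquad G_{ss'}(f)=\operatorname{Re}\,g_s^\dagger\Pi g_{s'},\qquad
\kappa=\frac{2T\langle\nu^2\rangle}{S_\phi}.
\tag{20}
$$

Here $\langle\nu^2\rangle$ is the mean square frequency fluctuation of the laser in the fitted bins, and $\bar G$ is the power-weighted average of $G$. For Gaussian laser noise we replace $F$ by its mean, from which it deviates by a relative amount $O((BT)^{-1/2})$. Then $\langle\nu^2\rangle=BS_\nu$, and $\kappa^{-1/2}$ corresponds to $15.7\,\mathrm{cm}\,\sqrt{\mathrm{day}/T}$.

Let $\lambda$ be the smallest eigenvalue of $\bar G$ on vectors whose components sum to zero. If the blocks of different lasers decouple, every difference of two port delays has variance at most $2/(\lambda\kappa)$. The same bound holds for every arm length, which by Eq. (9) involves half the sum of four such differences, one from each of four lasers.

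### A. Free-running lasers

For independent lasers the blocks decouple. Appendix A proves that, for arbitrary pseudoranges and every zero-sum $x\in\mathbb R^4$,

$$
\frac{1-|\cos\omega L_{23}|}{2-|\cos\omega L_{23}|}\,|x|^2\le x^{\mathsf T}G(f)\,x\le|x|^2 .
\tag{21}
$$

Here $L_{23}=\tfrac12(R_{23}+R_{32})$ is the arm opposite to SC 1. Averaging over whole periods gives

$$
\lambda\ge1-\frac{4}{3\sqrt3}=0.230 .
\tag{22}
$$

Thus all 18 effective delays are identifiable, and each of their nonzero combinations causes a TDI residual.

For equal arms, Appendix B diagonalizes $G$. With $c=\cos\omega L$:

| Eigenvector | Eigenvalue | Band average |
|---|---|---|
| $(1,-1,1,-1)$ | $\lambda_1=\dfrac{1}{2+c}$ | $1/\sqrt3=0.577$ |
| $(1,1,-1,-1)$ | $\lambda_2=1-\dfrac{c^2}{2+c}$ | $3-4/\sqrt3=0.691$ |
| $(1,-1,-1,1)$ | $\lambda_3=1-\dfrac{1-c^2}{2+c}$ | $\sqrt3-1=0.732$ |

The difference $\theta^{12}_1-\theta^{12}_2$ generalizes the correction to the TDI delay in [3]. Its variance, which is also that of each arm length, is

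$$
\sigma^2=\frac1\kappa\left(\frac1{\bar\lambda_1}+\frac1{\bar\lambda_3}\right)=\frac{3\sqrt3+1}{2\kappa}.
\tag{23}
$$

This gives 28 cm after one day and 8.7 cm after ten days. With all on-board delays known, the variance of one offset would be $1/(\kappa\bar G_{11})=2/\kappa$, in agreement with the value quoted in [12] from [10]. Dropping the calibration thus increases the error of the TDI delay by only 24%.

For TDI, the relevant quantity is the laser noise left after the subtraction. Consider any frequency or segment outside the fit, and any TDI combination, written as a unit vector $\xi$ with $\Pi\xi=\xi$. Each link is reached by two ports of two lasers, so $\sum_{\ell,s}|\xi^\dagger g_s|^2=4$. The expected residual power relative to the readout noise therefore satisfies

$$
\frac{S_{\rm res}}{S_\phi}\le\frac{S_\nu}{S_\phi}\,\frac{4}{\lambda\kappa}=\frac{2}{\lambda BT}\le\frac{8.7}{BT}.
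\tag{24}
$$

The laser noise level has dropped out. For any arm lengths, the ratio reaches 1% after about 1000 s.

### B. Locked lasers

In the baseline configuration N1-12 [12], both lasers on each SC carry the same delayed copy of the primary laser noise. Only the twelve sums $\Theta(s)$ then enter Eq. (8). Appendix C proves that exactly seven combinations of them affect TDI, and that all seven are identifiable for any nearly equilateral constellation. They fix the three arm lengths. Six-parameter TDIR misses one of the seven, namely $\Theta(w_{12})-\Theta(w_{13})$, which contains the timestamp mismatch between the two ISIs on SC 1.

For equal arms, Appendix C also gives

$$
\sigma^2_{\rm arm}\le\frac{15}{4\kappa},\qquad \frac{S_{\rm res}}{S_\phi}\le\frac{10.3}{BT}.
\tag{25}
$$

The arm lengths are thus known to 31 cm or better after one day. The residual reaches 1% after about 20 minutes.

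### C. Modulated lasers

We give each laser its own tone of amplitude $\nu_{\rm t}$. On SC $i$ we choose the frequencies $(2n+1)/(4L_{jk})$, with a different integer $n$ for each of the six lasers. Quarter-wave frequencies were suggested in [12]. Eq. (21) shows that it suffices to tune each tone to the opposite arm.

A locked laser would repeat the tone of the laser it follows. This is avoided by subtracting the expected tone in its lock offset, so the design can be realized in any locking configuration. An imperfect subtraction does not invalidate Eq. (18), because $H$ is built from the data.

Tones in different bins decouple the blocks, and $\kappa=T\nu_{\rm t}^2/S_\phi$. Eq. (21) gives $\lambda\ge1/2$, so every difference of port delays satisfies

$$
\frac2\kappa\le\sigma^2\le\frac4\kappa
\tag{26}
$$

for arbitrary arm lengths. The lower bound follows from $G\le1$ and holds for every modulation with the same mean square per laser. The design is therefore free of degeneracies and within a factor of two of the best possible variance. Without retuning, $\lambda\ge1/3$ still holds for tones up to 1 Hz while the arms change by up to 83 ms, or 1%.

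For $\nu_{\rm t}=1$ kHz, the amplitude tested in [12], the upper bound is $3.6\,\mathrm m\,\sqrt{\mathrm s/T}$. All port differences and arm lengths are then known to 6 cm after one hour and to 1.2 cm after one day.

The design also improves the six-parameter problem. Scaled to $T=0.25$ s, the two-tone scheme recommended in [12] has an error of 10 m in its least determined direction. Here the six estimates are uncorrelated, and Eq. (21) gives $G_{ss}\ge3/8$, so the error is at most 5.9 m in every direction. With all 18 delays unknown, each port difference still has an error of at most 7.2 m. The price is six spectral lines instead of two.

### D. Bias of six-parameter TDIR

Suppose that $\mathrm{ISI}_{12}$ has an uncompensated timestamping delay $b$ relative to the RFIs and TMIs, so that $\theta^{12}=(a_{21},b,0,0)$. The TDI delay of [3] then needs the correction $a_{21}-b$. For equal arms and free-running lasers, the table above gives $\bar G_{11}=\bar G_{22}=1/2$ and $\bar G_{12}=1-2/\sqrt3$. An optimally weighted fit of $a_{21}$ alone converges to

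$$
a_{21}+\frac{\bar G_{12}}{\bar G_{11}}\,b=(a_{21}-b)+\left(3-\frac4{\sqrt3}\right)b .
\tag{27}
$$

It is biased by $0.69\,b$. It also leaves the fraction $1-4\bar G_{12}^2=0.90$ of the residual power that $b$ causes in this laser. Neither effect decreases with $T$. Front-end delays are expected to vary by about 5 ns [6], which corresponds to a bias of 1 m. The estimator (16) does not have this first-order bias.

## VI. Conclusion

We have shown that the delays of all LISA carrier beatnotes enter TDI through 18 effective delays, or 7 in the baseline locking configuration. One linear fit measures them at the Cramér–Rao limit. Their effect can be subtracted for flexing arms and any bench layout, and together with the bench geometry they give the absolute arm lengths. The sensor fusion of [3] therefore needs neither a ground calibration of electronic delays nor the additional code-tracking loops of [6–8]. Delays that drift over months can be followed by repeating the fit.

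The sub-millimeter accuracy of [3] assumes known offsets, and we do not claim it without calibration. We reach decimeters in a day with the natural laser noise and about a centimeter with tones. The in-band precision of the pseudoranges is unchanged, since we only add constants.

Our accuracy figures assume static arms within a segment, white readout noise, and channels that act as pure delays. For locked lasers without tones, the explicit bounds (25) also assume equal arms. We have run no simulations. A test with flexing arms, realistic filters, and dispersive front ends is the natural next step.

## Appendix A: Information for arbitrary arm lengths

For real $x$, the form $x^{\mathsf T}Gx$ is the squared distance of $\sum_sx_sg_s$ from the vectors $(z_{ij}P_j-P_i)$. The $g_s$ are orthonormal, which gives the upper bound in Eq. (21). With $x'_s=x_s-P_1$, the squared distance is the minimum over $P\in\mathbb C^3$ of

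$$
\begin{aligned}
&|x'_1+z_{21}^*P_2|^2+|x'_2+z_{12}P_2|^2+|x'_3+z_{31}^*P_3|^2+|x'_4+z_{13}P_3|^2\\
&\quad+|z_{23}P_3-P_2|^2+|z_{32}P_2-P_3|^2 .
\end{aligned}\tag{A1}
$$

The second line is at least $\mu(|P_2|^2+|P_3|^2)$, where

$$
\mu=2-|z_{23}+z_{32}^*|=2-2|\cos\omega L_{23}| .
$$

For $X,a\in\mathbb C^2$ with $|a|^2=2$, completing the square and applying the Cauchy–Schwarz inequality gives

$$
\min_P\left(|X+Pa|^2+\mu|P|^2\right)=|X|^2-\frac{|a^\dagger X|^2}{2+\mu}\ge\frac{\mu}{2+\mu}|X|^2 .
\tag{A2}
$$

We apply this to $P_2$ and to $P_3$. For zero-sum $x$ we have $\sum_s|x_s-P_1|^2\ge|x|^2$, and the lower bound in Eq. (21) follows. Eq. (22) uses

$$
\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{2-\cos\varphi}=\frac4{3\sqrt3}.
$$

At a tone frequency, $\mu=2$. Setting $x=0$ in Eq. (A1) then bounds $\sum|z_{ij}P_j-P_i|^2$ below by $\sum_{j=2,3}[2(|P_1|-|P_j|)^2+2|P_j|^2]$, which is at least $(4-2\sqrt2)|P|^2$. Hence $\|K\|$ is of order one there.

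## Appendix B: Equal arms

Clock offsets only multiply the $P_i$ and the links by phases, so we may set $z_{ij}=z=e^{-i\omega L}\ne1$. We split $\mathbb C^6$ according to the exchange $2\leftrightarrow3$, using the bases

$$
\frac{e_{12}\pm e_{13}}{\sqrt2},\qquad \frac{e_{21}\pm e_{31}}{\sqrt2},\qquad \frac{e_{23}\pm e_{32}}{\sqrt2}.
$$

In the even sector, the laser noise spans $(-1,z,0)$ and $(z,-1,z-1)$. Both are annihilated by the row vector $(z,1,-1-z)$. In the odd sector, the laser noise spans $(z,-1,-1-z)$. These last two vectors have squared norm $4+2c$. For a vector $v$ with components $v^\pm$ in the two sectors, we obtain

$$
v^\dagger\Pi v=\frac{|zv_1^++v_2^+-(1+z)v_3^+|^2}{4+2c}
+|v^-|^2-\frac{|z^*v_1^--v_2^--(1+z^*)v_3^-|^2}{4+2c}.
\tag{B1}
$$

The port vector $x=(x_1,x_2,\pm x_1,\pm x_2)$ corresponds to $v^\pm=\sqrt2\,(-x_2,zx_1,0)$. In the even sector, Eq. (B1) gives $(x_1-x_2)^2/(2+c)$. In the odd sector it gives

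$$
2(x_1^2+x_2^2)-\frac{c^2(x_1+x_2)^2+(1-c^2)(x_1-x_2)^2}{2+c}.
$$

The eigenvalues in Sec. V A can be read off. Their averages follow from $\overline{(2+c)^{-1}}=1/\sqrt3$ and $\bar c=0$.

## Appendix C: Laser locking

In N1-12, the lasers on SC 1, 2, and 3 have the frequency fluctuations $\nu_1=\nu$, $\nu_2=z_{21}\nu$, and $\nu_3=z_{31}\nu$ at zeroth order. Up to a sign, the residual on link $ij$ is

$$
v_{ij}=x_{ij}z_{ij}\nu_j-x'_{ij}\nu_i,\qquad x_{ij}=\Theta(u_{ji}),\quad x'_{ij}=\Theta(w_{ij}).
\tag{C1}
$$

On the locking links 21 and 31, it depends only on $x_{ij}-x'_{ij}$. We now use the free constants of SC 2 and SC 3 to make these two differences vanish. Eight numbers remain, on the links 12, 13, 23, and 32. Adding a common constant to them has no effect, so at most seven combinations matter. The sums of $\Lambda_{ij}=x_{ij}-x'_{ij}$ over round trips are among them.

Conversely, suppose that $\Pi v=0$ on a frequency interval, so that $v_{ij}=z_{ij}P_j-P_i$ for some $P$. From $v_{21}=v_{31}=0$ we get $P_i=g(f)\nu_i$ with one complex function $g$. Write $z_{ij}\nu_j/\nu_i=e^{-i\omega\tau_{ij}}$. Each of the four remaining links then requires

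$$
g(f)=\frac{x_{ij}+x'_{ij}}2+i\,\frac{x_{ij}-x'_{ij}}2\cot\frac{\omega\tau_{ij}}2 .
\tag{C2}
$$

We have $\tau_{12}=R_{12}+R_{21}\approx2L$ and $\tau_{23}=R_{23}+R_{31}-R_{21}\approx L$. The two cotangents are analytic and have different first poles, so they are linearly independent on any interval. Hence $\operatorname{Im}g=0$, which forces $x_{ij}=x'_{ij}$ on all four links. The real part of Eq. (C2) then makes all eight numbers equal. Exactly seven combinations are therefore identifiable.

For equal arms, define $x_\pm=(x_{12}\pm x_{13})/\sqrt2$ and $y_\pm=(x_{23}\pm x_{32})/\sqrt2$, and likewise with primes. Then

$$
v^\pm=\nu\,(z^2x_\pm-x'_\pm,\;0,\;z^2y_\pm-zy'_\pm).
$$

The even numerator in Eq. (B1) is

$$
|\nu|^2\,\left|z^3(x_+-y_+)+z^2(y'_+-y_+)+z(y'_+-x'_+)\right|^2 .
$$

By the Cauchy–Schwarz inequality, the odd numerator is at most $(3+2c)|v^-|^2$, so the odd part is at least $|v^-|^2/(4+2c)$. We use $4+2c\le6$ and average over $z$. The quadratic form of the Fisher matrix is then at least

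$$
\frac\kappa6\left[(x_+-y_+)^2+(y_+-y'_+)^2+(y'_+-x'_+)^2+x_-^2+x_-'^2+y_-^2+y_-'^2\right].
\tag{C3}
$$

The seven squared quantities are coordinates on the identifiable space, and their covariance is at most $6/\kappa$ times the identity. The correction to arm 12 is $(x_+-x'_++x_--x'_-)/\sqrt8$. It is a signed sum of five coordinates divided by $\sqrt8$, so its variance is at most $15/(4\kappa)$. The same holds for arm 13. The correction to arm 23 is $(y_+-y'_+)/\sqrt2$, with variance at most $3/\kappa$.

Finally, the first three terms of Eq. (C3) form the Laplacian of a path with four vertices, whose smallest nonzero eigenvalue is $2-\sqrt2$. Orthogonally to the common constant, the Fisher matrix is thus at least $\lambda'\kappa$ with $\lambda'=(2-\sqrt2)/6$. Each link carries two of the eight numbers. The argument of Eq. (24) therefore gives $S_{\rm res}/S_\phi\le1/(\lambda'BT)$, which completes the proof of Eq. (25).
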